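\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\bh}{\mathbf h}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Rota's theorem on the boundary of noncommutative polydomains}
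\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu's analogue of Rota's theorem gives a model, up to joint similarity, for commuting rows of operators whose spectral radii are all less than one. We extend it to tuples that reach the boundary of the polydomain. Call a set of rows peripheral if the product of their completely positive maps has spectral radius at least one. We prove that a tuple has a model if and only if each peripheral subtuple has one, provided that distinct maximal peripheral sets share at most one row, counted with multiplicity. This condition is best possible: for every other pattern of peripheral sets we construct a counterexample. The positive result holds for arbitrary commuting $w^*$-continuous positive linear maps.
\end{abstract}

\maketitle

\section*{Introduction}

All Hilbert spaces in this paper are separable, and $[k]:=\{1,\ldots,k\}$. Fix $\bm=(m_1,\ldots,m_k)\in\NN^k$ and, for $i\in[k]$, a positive regular free holomorphic function $f_i=\sum_\alpha a_{i,\alpha}Z_{i,\alpha}$ in $n_i$ noncommuting variables, in the sense of \cite{Po}. By a \emph{tuple} we mean $\bA=(A_1,\ldots,A_k)$, with rows $A_i\in B(\cH)^{n_i}$, such that entries of different rows commute and the series
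$$
\Phi_i(X):=\sum_\alpha a_{i,\alpha}A_{i,\alpha}XA_{i,\alpha}^*,\qquad X\in B(\cH),
$$
converge weakly. The $\Phi_i$ are commuting $w^*$-continuous completely positive maps. The \emph{polydomain} $\mathbf{D_f^m}(\cH)$ consists of the tuples with
$$
(id-\Phi_1)^{p_1}\cdots(id-\Phi_k)^{p_k}(I)\ge0,\qquad \mathbf 0\le\bp\le\bm .
$$
Its elements annihilated by a set $\cQ$ of polynomials form the \emph{variety} $\cV_\cQ(\cH)$. The variety has a universal model $\{\mathbf S_{i,j}\}$, acting on a subspace $\cN_\cQ\ne\{0\}$ of a tensor product of Fock spaces. We say that $\bA$ \emph{has a Rota model} if
$$
A_{i,j}^*=Y^{-1}\big[(\mathbf S_{i,j}^*\otimes I_\cH)|_\cG\big]Y\qquad\text{for all } i,j,
$$
where $\cG\subseteq\cN_\cQ\otimes\cH$ is invariant under the operators $\mathbf S_{i,j}^*\otimes I_\cH$ and $Y:\cH\to\cG$ is invertible.

Rota \cite{Ro} obtained such a model for one operator of spectral radius less than one, and Clark \cite{Cl} and Ball \cite{Ba} treated commuting operators. After the case of one row \cite{Po2}, Popescu \cite[Corollary 3.3]{Po} proved that a tuple annihilated by $\cQ$ has a Rota model if
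$$
\sum_{\bs\in\ZZ_+^k}\binom{s_1+m_1-1}{m_1-1}\cdots\binom{s_k+m_k-1}{m_k-1}\Phi_1^{s_1}\cdots\Phi_k^{s_k}(I)\le bI
$$
for some $b$. This hypothesis says exactly that every spectral radius $r(\Phi_i)$ is less than one. Indeed, $P:=\sum_s\Phi_i^s(I)$ then satisfies $I\le P\le bI$ and $\Phi_i(P)=P-I\le(1-1/b)P$, and the converse is clear. So the theorem concerns the interior of the polydomain. The recent work \cite{SSS} on spectral radii likewise concerns similarity to points of open balls.

On the boundary the series diverges. For one operator, Paulsen's criterion \cite{Pa} takes its place. Several rows, however, cannot in general be treated one at a time. Pisier \cite{Pi} found two commuting operators that are separately but not jointly similar to contractions, although this cannot happen for matrices \cite{CM}. We ask when models for subtuples, obtained from unrelated similarities, yield a model for the whole tuple.

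For $F\subseteq[k]$ let $\bA_F:=(A_i)_{i\in F}$. Rota models of $\bA_F$ refer to the polydomain given by $(f_i,m_i)_{i\in F}$, with no constraints. We call $F$ \emph{peripheral} if $r\big(\prod_{i\in F}\Phi_i\big)\ge1$. In the polydisc, for commuting operators of spectral radius at most one, this means that some point of the joint spectrum has all its coordinates in $F$ unimodular. A family $\cF$ of subsets of $[k]$ is \emph{$\bm$-linear} if
$$
\sum_{i\in F\cap F'}m_i\le1\qquad\text{for all distinct }F,F'\in\cF .
$$

\begin{thmA}
Let $\bA$ be a tuple annihilated by $\cQ$ whose maximal peripheral sets form an $\bm$-linear family. Then $\bA$ has a Rota model if and only if $\bA_F$ has one for every nonempty peripheral set $F$.
\end{thmA}

Popescu's theorem is the case in which no nonempty set is peripheral. The case of a single maximal peripheral set is also elementary, since Rota's series can be used for the remaining rows. The new content is the gluing of several sets. For instance, the conditions $r(\Phi_i)<1$ can be replaced by
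$$
r(\Phi_i\Phi_j)<1,\qquad i\ne j,
$$
together with the necessary condition that each row has a model by itself. The linearity hypothesis is automatic if $k=2$, or if $k=3$ and $\bm=(1,1,1)$. One might hope to drop it altogether, but it is exactly the right condition.

\begin{thmB}
Let $\Sigma$ be a family of subsets of $[k]$, closed under taking subsets, whose maximal members do not form an $\bm$-linear family. Let $n\ge k$ be a prime and $f_i=Z_{i,1}+\cdots+Z_{i,n}$. Then there is a tuple $\bA$ of pure row contractions such that
\begin{enumerate}
\item[(i)] the peripheral sets of $\bA$ are exactly the members of $\Sigma$;
\item[(ii)] $\bA_F$ has a Rota model for every nonempty $F\in\Sigma$;
\item[(iii)] $\bA$ is not jointly similar to any element of $\mathbf{D_f^m}(\cH)$.
\end{enumerate}
\end{thmB}

In Section 1, we collect some facts about the noncommutative cones of \cite{Po} and prove a decomposition lemma for one positive map. In Section 2, we use it in an alternating procedure, resembling the solution of a Cousin problem, to glue invertible elements of these cones. The closest precedent we know is in one variable, where complete $K$-spectral sets with disjoint boundaries can be intersected (see Douglas and Paulsen \cite{DP}). In Section 3, we deduce Theorem A and its consequences. In Section 4, we prove Theorem B. We also show that, already in the polydisc, two maximal peripheral sets cannot in general be allowed to share two indices.

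\section{Noncommutative cones and a decomposition lemma}

Let $\Phi=(\varphi_1,\ldots,\varphi_k)$ be commuting $w^*$-continuous positive linear maps on $B(\cH)$. Recall that $\|\varphi\|=\|\varphi(I)\|$ for a positive map $\varphi$. Put $\Delta_\Phi^\bp:=\prod_i(id-\varphi_i)^{p_i}$ and $\varphi^\bs:=\prod_i\varphi_i^{s_i}$. For $F\subseteq[k]$ define
$$
\cC_F(\Phi):=\{Q\in B(\cH):\ \Delta_\Phi^\bp(Q)\ge0\ \text{ whenever }\mathbf 0\le\bp\le\bm\text{ and }p_i=0\text{ for }i\notin F\}.
$$
We call $F$ \emph{solvable} if $\cC_F(\Phi)$ contains an invertible operator, and \emph{peripheral} if $r(\prod_{i\in F}\varphi_i)\ge1$. Subsets of solvable sets are solvable. If $i\in F$ and $Q\in\cC_F(\Phi)$ satisfies $I\le Q\le\kappa I$, then $\varphi_i^s(I)\le\varphi_i^s(Q)\le\kappa I$, so $r(\varphi_i)\le1$. If $r(\varphi_i)<1$, then $\{i\}$ is solvable, with $Q=(id-\varphi_i)^{-m_i}(I)$.

For $\nu\in\ZZ_+$ and $s\in\ZZ$, let $\beta_\nu(s)$ be the coefficient of $z^s$ in the power series of $(1-z)^{-\nu}$. Thus $\beta_\nu(s)=0$ for $s<0$, and $\beta_\nu(s)-\beta_\nu(s-1)=\beta_{\nu-1}(s)$ for $\nu\ge1$. We write $c_\bs:=\prod_i\beta_{m_i}(s_i)$ and $t\Phi^L:=(t\varphi_1^L,\ldots,t\varphi_k^L)$.

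\begin{lemma}\label{cones}
Let $F\subseteq[k]$, $L\in\NN$ and $0<t\le1$.
\begin{enumerate}
\item[(i)] $\cC_F(\Phi)\subseteq\cC_F(t\Phi^L)$.
\item[(ii)] If $F$ is solvable for $\Phi^L$, then it is solvable for $\Phi$.
\item[(iii)] If $t_\nu\to1$ and there are $Q_\nu\in\cC_F(t_\nu\Phi)$ with $I\le Q_\nu\le CI$, then $F$ is solvable for $\Phi$.
\item[(iv)] If $Q\in\cC_{[k]}(\Phi)$ and $R=\Delta_\Phi^\bm(Q)$, then $\sum_{\bs\in\ZZ_+^k}c_\bs\varphi^\bs(R)\le Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_i:=id+\varphi_i+\cdots+\varphi_i^{L-1}$. Part (i) follows by expanding products of the maps $id-t\varphi_i^L=(1-t)id+t\gamma_i(id-\varphi_i)$. For (ii), if $Q\in\cC_F(\Phi^L)$, then $\prod_{i\in F}\gamma_i^{m_i}(Q)$ lies in $\cC_F(\Phi)$ and dominates $Q$. For (iii), take a $w^*$-cluster point of the $Q_\nu$.

Part (iv) is contained in \cite[Section 1]{Po}. To see it directly, note that by (i) the operator $\Delta^\bp_{\Phi^L}(Q)$ decreases as $\bp\le\bm$ increases. Hence $Q\ge\Delta_{\Phi^L}^\bm(Q)=\prod_i\gamma_i^{m_i}(R)$, which dominates the sum of the terms with all $s_i<L$.
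\end{proof}

For $\psi=0$ the next lemma is a case of Douglas' lemma \cite{Do}. For completely positive $\psi$ it is a form of the commutant lifting theorem for row contractions \cite{Po1}. Our proof uses the parallel sum of Anderson and Duffin \cite{AD} and Ando's inequality \cite{An} for its image under a positive map. We include the short arguments for both.

\begin{lemma}\label{split}
Let $\psi$ be a $w^*$-continuous positive map on $B(\cH)$ with $r(\psi)<1$, and let $G:=\sum_{s\ge0}\psi^s$. Suppose that $X,Y\ge0$, $e\in B(\cH)$, and $G(ee^*)\le G(X)+G(Y)$. Then $e=a+b$, where
$$
G(aa^*)\le G(X)\quad\text{and}\quad G(bb^*)\le G(Y).
$$
\end{lemma}

\begin{proof}
Denote by $\psi_*$ and $G_*$ the preadjoint maps on the trace class. Let $K$ be the set of self-adjoint pairs $(P_1,P_2)$ such that $G(aa^*)\le P_1$ and $G(bb^*)\le P_2$ for some decomposition $e=a+b$. This set is convex. Its intersections with closed balls are $w^*$-closed, because $aa^*\le P_1$ bounds $a$, and $a\mapsto\tr(\omega G(aa^*))=\|G_*(\omega)^{1/2}a\|_2^2$ is weakly lower semicontinuous for each positive trace class $\omega$. By the Krein--\v Smulian theorem, $K$ is $w^*$-closed.

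Suppose that $(G(X),G(Y))\notin K$. Separate this pair from $K$ by self-adjoint trace class operators $\omega_1,\omega_2$. They are positive, since $K$ is stable under adding positive pairs. With $\rho_j:=G_*(\omega_j)$ we obtain
\begin{equation}\label{sep}
\tr(\rho_1X)+\tr(\rho_2Y)<\inf_{a+b=e}\big[\tr(\rho_1aa^*)+\tr(\rho_2bb^*)\big].
\end{equation}
After a small positive perturbation of $\omega_1$, we may assume that $\rho:=\rho_1+\rho_2$ is injective. Write $\rho_1=\rho^{1/2}D\rho^{1/2}$ with $0\le D\le I$, and put $\tau:=\rho^{1/2}D(I-D)\rho^{1/2}$. Then $\tau\le\rho_1$ and $\tau\le\rho_2$. For $\zeta=\xi+\eta$ we have
\begin{equation}\label{par}
\langle D\xi,\xi\rangle+\langle(I-D)\eta,\eta\rangle=\langle D(I-D)\zeta,\zeta\rangle+\|\xi-(I-D)\zeta\|^2 .
\end{equation}
Apply this in $\cH$, where $\rho^{1/2}\cH$ is dense, and in the Hilbert--Schmidt class, where $\rho^{1/2}B(\cH)$ is dense. We find that
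\begin{equation}\label{var}
\langle\tau h,h\rangle=\inf_{u+v=h}\big[\langle\rho_1u,u\rangle+\langle\rho_2v,v\rangle\big],\qquad h\in\cH,
\end{equation}
and that the infimum in \eqref{sep} equals $\tr(\tau ee^*)$.

The positive map $Z\mapsto\psi_*(\rho^{1/2}Z\rho^{1/2})$ is completely positive on the commutative $C^*$-algebra generated by $D$ and $I$. By \eqref{par}, the $2\times2$ matrix with all entries $D(I-D)$ is dominated by $D\oplus(I-D)$. Since $\psi_*(\rho_j)=\rho_j-\omega_j\le\rho_j$, it follows that
$$
\langle\psi_*(\tau)(u+v),u+v\rangle\le\langle\rho_1u,u\rangle+\langle\rho_2v,v\rangle .
$$
By \eqref{var}, $\omega:=\tau-\psi_*(\tau)$ is positive. As $\tau=G_*(\omega)$, we get
$$
\tr(\tau ee^*)=\tr(\omega G(ee^*))\le\tr(\omega G(X+Y))=\tr(\tau(X+Y))\le\tr(\rho_1X)+\tr(\rho_2Y),
$$
which contradicts \eqref{sep}.
\end{proof}

\section{A local-global principle for positive linear maps}

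We first prove a quantitative result for maps of spectral radius less than one, with constants that do not depend on the spectral radii. Until the end of the proof of Proposition \ref{quant}, we take $\bm=(1,\ldots,1)$ and assume the following.
\begin{itemize}
\item $\Psi=(\psi_1,\ldots,\psi_k)$ are commuting $w^*$-continuous positive maps with $r(\psi_i)<1$.
\item The sets $F_1,\ldots,F_J$, $J\ge2$, cover $[k]$, and $|F_j\cap F_{j'}|\le1$ for $j\ne j'$.
\item There are $Q_j\in\cC_{F_j}(\Psi)$ with $I\le Q_j\le\kappa I$.
\end{itemize}
The constants $C_1,C_2,\ldots\ge1$ depend only on $k$, $J$ and $\kappa$. Put
$$
G_F:=\prod_{i\in F}(id-\psi_i)^{-1},\qquad \sigma_j:=\sum_{i\notin F_j}\psi_i,\qquad \Pi:=\sigma_1\cdots\sigma_J .
$$
Then $Q_j=G_{F_j}(R_j)$ with $R_j\ge0$, and $\sigma_j(I)\le k\kappa I$. A monomial in the expansion of $G_F$ either involves only indices in $F_j$ or is divisible by some $\psi_i$ with $i\notin F_j$. Hence
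\begin{equation}\label{tail}
G_F(X)\le G_{F\cap F_j}(X)+\sigma_jG_F(X),\qquad X\ge0 .
\end{equation}

The letters $\theta,\theta'$ denote polynomials in $\psi_1,\ldots,\psi_k$ with nonnegative coefficients. For $e\in B(\cH)$ define
$$
\|e\|_{F,\theta}:=\inf\{c>0:\ G_F(ee^*)\le c^2\theta(I)\}\in[0,\infty].
$$
This quantity satisfies the triangle inequality, because $e\mapsto\langle G_F(ee^*)v,v\rangle^{1/2}$ is a seminorm for each $v\in\cH$. It increases with $F$, and
\begin{equation}\label{change}
\|e\|_{F,\theta}\le\sqrt c\,\|e\|_{F,\theta'\theta}\qquad\text{if }\theta'(I)\le cI,\ c>0 .
\end{equation}
We measure the disagreement within a family $\bh=(h_1,\ldots,h_J)$ of operators by
$$
\delta_\theta(\bh):=\max_{j\ne j'}\|h_j-h_{j'}\|_{F_j\cap F_{j'},\theta}.
$$

\begin{lemma}\label{sweep}
Let $\delta_\theta(\bh)\le1$ and $1\le l\le J$. Then there is a family $\bh'$ such that $h'_l=h_l$,
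$$
\|h'_j-h_j\|_{F_j,\theta}\le\sqrt\kappa\quad\text{for all }j,\qquad\text{and}\qquad\delta_{\sigma_l\theta}(\bh')\le4\sqrt\kappa .
$$
\end{lemma}

\begin{proof}
Fix $j\ne l$ and put $E:=F_j\cap F_l$ and $e:=h_j-h_l$. By \eqref{tail},
$$
G_E(ee^*)\le\theta(I)\le\theta(Q_j)\le G_E\big(\theta(R_j)\big)+G_E\big(\theta\sigma_lG_{F_j\setminus E}(R_j)\big).
$$
Since $|E|\le1$, Lemma \ref{split} applies, with $\psi=0$ if $E$ is empty. It gives $e=a_j+b_j$ with
$$
G_E(a_ja_j^*)\le G_E\theta(R_j),\qquad G_E(b_jb_j^*)\le\theta\sigma_l(Q_j).
$$
Applying $G_{F_j\setminus E}$ to the first inequality and using $Q_j\le\kappa I$, we obtain
\begin{equation}\label{ab}
\|a_j\|_{F_j,\theta}\le\sqrt\kappa,\qquad\|b_j\|_{F_j\cap F_l,\sigma_l\theta}\le\sqrt\kappa .
\end{equation}
Put $a_l=b_l=0$ and $h'_j:=h_j-a_j=h_l+b_j$.

Now let $j\ne j'$, $E':=F_j\cap F_{j'}$, and $g:=h'_j-h'_{j'}=b_j-b_{j'}$. If $E'\subseteq F_l$, then \eqref{ab} gives $\|g\|_{E',\sigma_l\theta}\le2\sqrt\kappa$. Otherwise $E'=\{i\}$ with $i\notin F_l$. In this case \eqref{ab} still gives $gg^*\le4\kappa\,\sigma_l\theta(I)$. Also $g=h_j-h_{j'}-a_j+a_{j'}$, so $\|g\|_{E',\theta}\le3\sqrt\kappa$. Therefore
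$$
G_{E'}(gg^*)=gg^*+\psi_iG_{E'}(gg^*)\le4\kappa\,\sigma_l\theta(I)+9\kappa\,\psi_i\theta(I)\le13\kappa\,\sigma_l\theta(I).
$$
This proves the bound for $\delta_{\sigma_l\theta}(\bh')$.
\end{proof}

\begin{lemma}\label{glue}
Assume that $\Pi(I)\le\frac14(16\kappa)^{-J}I$. If $\delta_\theta(\bh)\le1$, then there is $h\in B(\cH)$ with $\|h-h_j\|_{F_j,\theta}\le C_1$ for all $j$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sweep}, after scaling, for $l=1,\ldots,J$ in turn, using $\sigma_{l-1}\cdots\sigma_1\theta$ in place of $\theta$ at step $l$. The resulting family $\bh^{(1)}$ satisfies $\delta_{\Pi\theta}(\bh^{(1)})\le(4\sqrt\kappa)^J$. By \eqref{change},
$$
\delta_\theta(\bh^{(1)})\le\tfrac12,\qquad \|h^{(1)}_j-h_j\|_{F_j,\theta}\le\sum_{l=0}^{J-1}\sqrt\kappa\,(4\kappa\sqrt k)^l=:\tfrac12C_1 .
$$
Repeating the cycle gives families $\bh^{(\nu)}$ with $\delta_\theta(\bh^{(\nu)})\le2^{-\nu}$ and $\|h_j^{(\nu)}-h_j^{(\nu-1)}\|_{F_j,\theta}\le2^{-\nu}C_1$. A bound $\|e\|_{F,\theta}\le c$ implies $\|e\|\le c\|\theta(I)\|^{1/2}$. So the $J$ sequences $(h_j^{(\nu)})_\nu$ converge in norm to a common limit $h$. The estimate passes to the limit, since $G_{F_j}$ is bounded.
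\end{proof}

\begin{proposition}\label{quant}
There are $\varepsilon,C>0$, depending only on $k$, $J$ and $\kappa$, with the following property. If $\Pi(I)\le\varepsilon I$, then $\cC_{[k]}(\Psi)$ contains an operator between $I$ and $CI$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be small enough for Lemma \ref{glue}. Put $G:=G_{[k]}$, $\theta_0:=id$, and $\theta_l:=\sigma_l\theta_{l-1}$, so that $\theta_J=\Pi$.

Fix $l$ and let $e:=\theta_{l-1}(R_l)^{1/2}$. Then
\begin{equation}\label{gen}
\theta_{l-1}(I)\le G_{F_l}(ee^*)\le\kappa\,\theta_{l-1}(I).
\end{equation}
The family with $h_l=e$ and $h_j=0$ for $j\ne l$ has $\delta_{\theta_{l-1}}(\bh)\le\sqrt\kappa$. Lemma \ref{sweep} gives a family $\bh'$ with $h'_l=e$, $\|h'_j\|_{F_j,\theta_{l-1}}\le\kappa$ for all $j$, and $\delta_{\theta_l}(\bh')\le4\kappa$. Lemma \ref{glue}, applied with $\theta_l$, gives an operator $g_l$ such that
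$$
\|g_l-h'_j\|_{F_j,\theta_l}\le4\kappa C_1,\qquad j=1,\ldots,J .
$$
With \eqref{change}, this bounds $\|g_l\|_{F_j,\theta_{l-1}}$ for every $j$. For $j=l$ we also combine it with \eqref{gen} and the inequality $ee^*\le2g_lg_l^*+2(e-g_l)(e-g_l)^*$. We obtain
$$
G_{F_j}(g_lg_l^*)\le C_2I\quad\text{for all }j,\qquad\theta_{l-1}(I)\le2G(g_lg_l^*)+C_2\theta_l(I).
$$

Put $R:=2\sum_{l=1}^JC_2^{l-1}g_lg_l^*$ and $Q:=G(R)$. Then $Q\in\cC_{[k]}(\Psi)$, because $\prod_{i\in F}(id-\psi_i)(Q)=G_{[k]\setminus F}(R)\ge0$. The inequalities above give
$$
G_{F_j}(R)\le C_3I\quad\text{for all }j,\qquad I\le Q+C_2^J\,\Pi(I).
$$
Choose $\varepsilon\le\frac12C_2^{-J}$. Then $Q\ge\frac12I$. By \eqref{tail}, $Q\le C_3I+\sigma_j(Q)$ for every $j$. Substituting these $J$ inequalities into one another, we get
$$
Q\le C_4I+\Pi(Q)\le\big(C_4+\tfrac12\|Q\|\big)I .
$$
Hence $I\le2Q\le4C_4I$.
\end{proof}

We now return to arbitrary $\bm\in\NN^k$.

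\begin{theorem}\label{main}
Let $\Phi=(\varphi_1,\ldots,\varphi_k)$ be commuting $w^*$-continuous positive linear maps on $B(\cH)$. Let $\cF$ be an $\bm$-linear family such that every nonempty peripheral set is contained in a member of $\cF$. Then $[k]$ is solvable if and only if every member of $\cF$ is solvable.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. If $i$ lies in no member of $\cF$, then $r(\varphi_i)<1$, and we add the solvable set $\{i\}$ to $\cF$. Thus we may assume that $\cF=\{F_1,\ldots,F_J\}$ covers $[k]$, and that $J\ge2$. In particular $r(\varphi_i)\le1$ for all $i$.

If $i_j\notin F_j$ for $j=1,\ldots,J$, then $\{i_1,\ldots,i_J\}$ is contained in no member of $\cF$, so it is not peripheral. The spectral radius is submultiplicative on commuting maps, and hence
\begin{equation}\label{rad}
r(\varphi_{i_1}\cdots\varphi_{i_J})<1\qquad\text{whenever }i_j\notin F_j\text{ for all }j .
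\end{equation}
Replace each index $i$ by $m_i$ indices of multiplicity one, all carrying the map $\varphi_i$, and enlarge the sets $F_j$ accordingly. This preserves the cones and property \eqref{rad}. So we may assume that $\bm=(1,\ldots,1)$ and $|F_j\cap F_{j'}|\le1$ for $j\ne j'$.

Choose $Q_j\in\cC_{F_j}(\Phi)$ and $\kappa$ with $I\le Q_j\le\kappa I$, and let $\varepsilon,C$ be given by Proposition \ref{quant}. For $0<t<1$ put $\Psi:=t\Phi^L$. Then $r(\psi_i)<1$, and $Q_j\in\cC_{F_j}(\Psi)$ by Lemma \ref{cones}(i). Moreover,
$$
\|\Pi\|\le\sum_{i_1\notin F_1,\ldots,\,i_J\notin F_J}\|(\varphi_{i_1}\cdots\varphi_{i_J})^L\| .
$$
By \eqref{rad} we can fix $L$, independent of $t$, so that this sum is at most $\varepsilon$. Then each cone $\cC_{[k]}(t\Phi^L)$ contains an operator between $I$ and $CI$. Parts (iii) and (ii) of Lemma \ref{cones} complete the proof.
\end{proof}

If $Q\in\cC_{[k]}(\Phi)$ is invertible, then the maps $\lambda_i(X):=Q^{-1/2}\varphi_i(Q^{1/2}XQ^{1/2})Q^{-1/2}$ form a tuple $\Lambda$ jointly similar to $\Phi$, with $I\in\cC_{[k]}(\Lambda)$. So, for $w^*$-continuous maps, Theorem \ref{main} is a boundary version of \cite[Theorem 5.2]{Po}.

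\section{Rota type theorems on the boundary of a polydomain}

Let $\bA$ be a tuple annihilated by $\cQ$, and let $\Phi=(\Phi_1,\ldots,\Phi_k)$. The row $A_i$ is \emph{pure} if $\Phi_i^s(I)\to0$ weakly. Popescu \cite[Theorem 3.2]{Po} showed, by means of Berezin kernels, that $\bA$ has a Rota model if and only if there is an invertible $Q\in\cC_{[k]}(\Phi)$ with $\Phi_i^s(Q)\to0$ weakly for every $i$. As $Q$ lies between two positive multiples of $I$, this means that
\begin{equation}\label{crit}
\bA\text{ has a Rota model}\iff[k]\text{ is solvable and every row is pure.}
\end{equation}

\begin{theorem}\label{tuples}
Let $\cF$ be an $\bm$-linear family of nonempty sets such that every nonempty peripheral set of $\bA$ is contained in a member of $\cF$.
\begin{enumerate}
\item[(i)] $\bA$ is jointly similar to an element of $\cV_\cQ(\cH)$ if and only if each $\bA_F$, $F\in\cF$, is jointly similar to an element of its own polydomain.
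\item[(ii)] $\bA$ has a Rota model if and only if each $\bA_F$, $F\in\cF$, has one.
\end{enumerate}
\end{theorem}

\begin{proof}
For invertible $Y$, the tuple $Y^{-1}\bA_FY$ lies in its polydomain exactly when $YY^*\in\cC_F(\Phi)$. Similarity preserves the relations in $\cQ$. So (i) is Theorem \ref{main}. If $i$ lies in no member of $\cF$, then $r(\Phi_i)<1$ and $A_i$ is pure. Hence (ii) follows from Theorem \ref{main} and \eqref{crit}, applied to $\bA$ and to the subtuples $\bA_F$.
\end{proof}

By \eqref{crit}, having a Rota model passes to all subtuples. Theorem A follows by taking for $\cF$ the maximal nonempty peripheral sets.

\begin{corollary}\label{pairs}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $r(\Phi_i\Phi_j)<1$ for all $i\ne j$, then $\bA$ has a Rota model if and only if each row has one.
\item[(ii)] If $\bm=(1,\ldots,1)$ and $r(\Phi_i\Phi_j\Phi_l)<1$ for all distinct $i,j,l$, then $\bA$ has a Rota model if and only if each pair of rows has one.
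\end{enumerate}
\end{corollary}

\begin{proof}
If each row has a model, then all $r(\Phi_i)\le1$. So peripheral sets have at most one element in case (i) and at most two in case (ii). Take for $\cF$ all singletons, respectively all pairs.
\end{proof}

By Paulsen's theorem \cite{Pa}, an operator is similar to a contraction if and only if it is completely polynomially bounded. For the polydisc, Corollary \ref{pairs}(i) and \eqref{crit} therefore give an intrinsic criterion.

\begin{corollary}
Let $T_1,\ldots,T_k\in B(\cH)$ commute, with $r(T_iT_j)<1$ for $i\ne j$. Then $(T_1^*,\ldots,T_k^*)$ is jointly similar to the restriction of the backward shifts on $H^2(\DD^k)\otimes\cH$ to an invariant subspace if and only if each $T_i$ is completely polynomially bounded and $T_i^{*s}\to0$ strongly.
\end{corollary}

\section{Sharpness of the linearity condition}

In this section each $f_i$ is the sum of its variables. We work with the adjoints $B_{i,a}:=A_{i,a}^*$ and with quadratic forms $Q[v]:=\langle Qv,v\rangle$, so that $\Phi_i(Q)[v]=\sum_aQ[B_{i,a}v]$. Both constructions use the same obstruction. Lemma \ref{cones}(iv) forces $R=\Delta_\Phi^\bm(Q)$ to be small on two vectors. Their difference $v$ is annihilated by every $B_{i,a}$, so $Q[v]=R[v]$ is small as well. We begin with the polydisc, where the mechanism is easiest to see.

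\begin{proposition}\label{disc}
Let $k=6$ and $n_i=m_i=1$. There are six commuting operators whose maximal peripheral sets are $\{1,2,5,6\}$ and $\{3,4,5,6\}$, such that both of these sets are solvable and $[6]$ is not.
\end{proposition}

\begin{proof}
Consider symbols $e^i_{l,u}$, where $i=1,2$ and $l,u\in\ZZ$, with the conventions
$$
e^i_{l,u}=0\ \text{ if }l<0\text{ and }u\le0,\qquad e^1_{0,u}=e^2_{0,u}\ \text{ if }u<0 .
$$
Let the distinct nonzero ones be an orthogonal basis of $\cH$, with $\|e^i_{l,u}\|^2=\beta_2(l)+\beta_2(u-1)$. Define bounded commuting operators by
$$
x_ie^i_{l,u}=e^i_{l-1,u},\qquad x_ie^{3-i}_{l,u}=0,\qquad ze^i_{l,u}=e^i_{l,u-1},
$$
and take $(B_1,\ldots,B_6)=(x_1,x_1,x_2,x_2,z,z)$. We have $x_1x_2=0$. Testing on $e^i_{d,d}$ as $d\to\infty$ gives $\|(x_i^2z^2)^s\|\ge1$. So the maximal peripheral sets are as stated.

For $v=\sum c^i_{l,u}e^i_{l,u}$ consider the form
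$$
\sum_u\Big(|c^1_{0,u}+c^2_{0,u}|^2+\sum_{i}\sum_{l\ge1}\beta_2(l)|c^i_{l,u}|^2\Big)+\sum_{i,l,u}\beta_2(u-1)|c^i_{l,u}|^2+\sum_u\beta_2(u)|c^2_{0,u}|^2 ,
$$
which lies between $\frac13\|v\|^2$ and $3\|v\|^2$. The first term is fixed by $\Phi_5$. Applying $id-\Phi_1$ to it once or twice replaces the weight $\beta_2(l)$ of $|c^1_{l,u}|^2$, $l\ge1$, by $1$ or $0$. The other two terms are sums of forms that are fixed or annihilated by $\Phi_1$. Applying $id-\Phi_5$ to them once or twice replaces $\beta_2$ by $\beta_1$ or $\beta_0$. Hence $\{1,2,5,6\}$ is solvable, and by symmetry so is $\{3,4,5,6\}$.

Let $Q\in\cC_{[6]}(\Phi)$ and $R=\Delta^\bm_\Phi(Q)$. By Lemma \ref{cones}(iv),
$$
(d+1)^2R[e^i_{0,0}]\le Q[e^i_{d,d}]\le(2d+1)\|Q\|,\qquad d\in\NN .
$$
So $R$ vanishes on $e^1_{0,0}$ and $e^2_{0,0}$. Their difference $v\ne0$ is annihilated by $x_1$, $x_2$ and $z$. Thus $Q[v]=R[v]=0$, and $Q$ is not invertible.
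\end{proof}

This example uses two copies of $x_1$ and of $x_2$. To handle every $\Sigma$ and $\bm$, we replace the extra copies by a random choice of the level $l$, which the shared rows reveal gradually. They do so by reading the Taylor coefficients of a polynomial over a finite field at different points, a device familiar from Faure's low discrepancy sequences \cite{Fa}.

\begin{proposition}\label{general}
Let $k\ge3$, $E:=\{3,\ldots,k\}$, and suppose that $\mu:=\sum_{i\in E}m_i\ge2$. Let $n\ge|E|$ be a prime. There is a tuple of row contractions, with $n_1=n_2=1$, $n_i=n$ for $i\in E$, and $A_1A_2=0$, for which every proper subset of $[k]$ is solvable and $[k]$ is not.
\end{proposition}

\begin{proof}
We construct one tuple for each $d\in\NN$ and then take the direct sum.

\emph{Step 1: the first two operators.} For $i=1,2$ let $\cX_i$ have the orthonormal basis $\{e^i_l,g^i_l\}_{l\ge0}$, and let $\cX:=\cX_1\oplus\cX_2$. Define $x_i$ to be zero on $\cX_{3-i}$, and
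$$
x_ig^i_l=g^i_{l+1},\qquad x_ie^i_0=0,\qquad x_ie^i_l=\Big(\frac{\beta_{m_i}(l-1)}{\beta_{m_i}(l)}\Big)^{1/2}e^i_{l-1}\quad(l\ge1).
$$
Let $\cY$ have the same orthonormal basis, except that $e^1_0$ and $e^2_0$ are identified, and let $\pi:\cX\to\cY$ be the natural map. The same formulas define $x_1,x_2$ on $\cY$, and $\pi x_i=x_i\pi$. On both spaces $x_1x_2=x_2x_1=0$. With $\chi_i(X):=x_i^*Xx_i$ we have, on both spaces,
\begin{equation}\label{hyp}
(id-\chi_1)^{p_1}(id-\chi_2)^{p_2}(I)\ge0,\qquad p_1\le m_1,\ p_2\le m_2 .
\end{equation}
Indeed, this operator is diagonal. Its entry at $e^i_l$ is $\beta_{m_i-p_i}(l)/\beta_{m_i}(l)$, and its entry at $g^i_l$ is $0$ or $1$.

\emph{Step 2: the remaining rows.} Let $\Omega$ be the set of polynomials of degree less than $d$ over $\ZZ/n\ZZ$, with the uniform probability. Choose distinct points $\lambda_i\in\ZZ/n\ZZ$, $i\in E$, and let $\omega_{i,s}$ be the coefficient of $(t-\lambda_i)^s$ in the expansion of $\omega\in\Omega$ about $\lambda_i$.

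For $\bs\in\ZZ_+^E$ write $|\bs|:=\sum_is_i$ and $u:=d-|\bs|$. Let $\cG_\bs$ be the partition of $\Omega$ by the values $\omega_{i,s}$ with $s<s_i$. Its cells are residue classes modulo $\prod_i(t-\lambda_i)^{s_i}$. If $u\ge0$, each cell has $n^u$ elements. If $u\ge1$, the coefficient of $t^{d-1}$ is equidistributed on each cell. Let $\Omega_0$ be the set where this coefficient vanishes, fix an injection $l:\Omega_0\to\ZZ_+$, and put, for $i=1,2$,
$$
w_i(\omega):=e^i_{l(\omega)}\ \text{ if }\omega\in\Omega_0,\qquad w_i(\omega):=g^i_0\ \text{ otherwise}.
$$

Define spaces $\cH_\bs$ as follows.
\begin{itemize}
\item If $u\ge1$, then $\cH_\bs$ is the closed span in $L^2(\Omega;\cX)$ of the functions $\phi\,x_i^jw_i$, where $i=1,2$, $j\ge0$, and $\phi$ is a scalar $\cG_\bs$-measurable function.
\item If $u=0$, then $\cH_\bs:=L^2(\Omega;\cX)$.
\item If $u<0$, then $\cH_\bs:=L^2(\Omega;\cY)$, and on this space $\pi$ means the identity.
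\end{itemize}
Let $B_1,B_2$ act on each $\cH_\bs$ pointwise by $x_1,x_2$. For $i\in E$ and $a\in\ZZ/n\ZZ$, the operator $B_{i,a}$ maps $\cH_\bs$ to the space with $s_i$ increased by one. It multiplies by the indicator of $\{\omega_{i,s_i}=a\}$ and then, if $u=0$, applies $\pi$. Operators with different indices $i\in[k]$ commute.

In the rest of the proof $\|\cdot\|$ is the $L^2$ norm. Let $M:=\beta_{\mu-1}(d)$. For $v\in\cH_\bs$ put
\begin{align*}
Q_0[v]&:=M\|\pi v\|^2+\beta_{\mu-1}(u)\|v\|^2,\\
Q_1[v]&:=M\|\pi v\|^2+\beta_\mu(u)\,\|\langle v(\cdot),e^2_0\rangle\|^2 .
\end{align*}
Extend both forms so that the spaces $\cH_\bs$ are orthogonal. Let $\cH:=\bigoplus_\bs\cH_\bs$, with $Q_0$ as the square of the norm.

\emph{Step 3: proper subsets.} For $i\in E$, the map $\Phi_i$ fixes the first term of each form and replaces $u$ by $u-1$ in the second. Together with \eqref{hyp}, this shows that $\Delta_\Phi^\bp(Q_0)\ge0$ whenever $\bp\le\bm$ and $\sum_{i\in E}p_i\le\mu-1$. In particular all rows are contractions, and $Q_0\in\cC_{[k]\setminus\{i\}}(\Phi)$ for $i\in E$. The second term of $Q_1$ is annihilated by $\Phi_1$, so the same argument gives $\Delta_\Phi^\bp(Q_1)\ge0$ for all $\bp\le\bm$ with $p_2=0$. We claim that
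\begin{equation}\label{equiv}
\tfrac13Q_0\le Q_1\le(1+2^\mu)Q_0 .
\end{equation}

For $u<0$ the forms agree. For $u=0$ the claim follows from $\|v\|^2\le2\|\pi v\|^2+3\|\langle v(\cdot),e^2_0\rangle\|^2$. For $u\ge1$, take a finite sum $v=\sum\phi_{ij}\,x_i^jw_i$ and put $N:=\sum\|\phi_{ij}\|^2$. For each $\omega$ the vectors $x_i^jw_i(\omega)$ are orthogonal and have norm at most one. Off $\Omega_0$, hence on at least half of each cell, their images under $\pi$ are orthonormal. So $\|v\|^2\le N\le2\|\pi v\|^2$.

Next, $\langle v(\omega),e^2_0\rangle$ vanishes off $\Omega_0$ and has modulus at most $|\phi_{2,l(\omega)}(\omega)|$ on $\Omega_0$. Since $l$ is injective and each cell has $n^u$ elements, $\|\langle v(\cdot),e^2_0\rangle\|^2\le n^{-u}N$. Finally, $\beta_\mu(u)\le2^{u+\mu-1}$ and $\beta_{\mu-1}(u)\le M$. These estimates give
$$
Q_0[v]\le3M\|\pi v\|^2,\qquad Q_1[v]\le(M+2^\mu)\|\pi v\|^2,
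$$
and \eqref{equiv} follows. Thus $[k]\setminus\{2\}$, and by symmetry $[k]\setminus\{1\}$, is solvable with bounds independent of $d$.

\emph{Step 4: the whole set.} Suppose that $Q\in\cC_{[k]}(\Phi)$ and $Q_0\le Q\le\kappa Q_0$. Let $R:=\Delta_\Phi^\bm(Q)$, and regard $w_i$ as an element of $\cH_{\mathbf 0}$, so that $Q_0[w_i]=2M$. For $|\bs|=d$ and $\omega\in\Omega_0$ put $v^i_{\bs,\omega}:=1_{\{\omega\}}e^i_0\in\cH_\bs$.

The words of multidegree $\bs$ in the operators $B_{j,a}$, $j\in E$, act on $\cH_{\mathbf 0}$ as multiplication by the indicators of the single points of $\Omega$. Also $x_i^le^i_l=\beta_{m_i}(l)^{-1/2}e^i_0$. Keeping only the corresponding terms in Lemma \ref{cones}(iv), we get
$$
\sum_{|\bs|=d}c_\bs\sum_{\omega\in\Omega_0}R[v^i_{\bs,\omega}]\le Q[w_i]\le2\kappa M,\qquad i=1,2 .
$$
The vector $v:=v^1_{\bs,\omega}-v^2_{\bs,\omega}$ is annihilated by $x_1$, $x_2$ and $\pi$, hence by all the operators of Step 2. Therefore
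$$
2n^{-d}=Q_0[v]\le Q[v]=R[v]\le2R[v^1_{\bs,\omega}]+2R[v^2_{\bs,\omega}].
$$
Since $\sum_{|\bs|=d}c_\bs=\beta_\mu(d)$ and $|\Omega_0|=n^{d-1}$, we conclude that
\begin{equation}\label{large}
\kappa\ge\frac{\beta_\mu(d)}{4n\,\beta_{\mu-1}(d)}=\frac{d+\mu-1}{4n(\mu-1)} .
\end{equation}

Now take the direct sum over $d$. By Step 3, every proper subset of $[k]$ is solvable. An invertible element of $\cC_{[k]}(\Phi)$ would compress to one on each summand, with bounds independent of $d$. This contradicts \eqref{large}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose distinct maximal members $F,F'$ of $\Sigma$ with $\sum_{i\in F\cap F'}m_i\ge2$. Since $F\cup F'\notin\Sigma$, there is a set $W$ that is minimal subject to
$$
F\cap F'\subseteq W\subseteq F\cup F',\qquad W\notin\Sigma .
$$
It contains an element of $F\setminus F'$ and an element of $F'\setminus F$, which we label $1$ and $2$. By minimality, $W\setminus\{1\}$ and $W\setminus\{2\}$ belong to $\Sigma$.

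Apply Proposition \ref{general} to the index set $W$. Pad $A_1$ and $A_2$ with zeros, and put $A_i=0$ for $i\notin W$. No member of $\Sigma$ contains $W$, so every member is solvable, while $[k]$ is not. Since $A_1A_2=0$, every peripheral set lies in $W\setminus\{1\}$ or in $W\setminus\{2\}$, and hence belongs to $\Sigma$. For each member of $\Sigma$ add a one-dimensional summand whose rows are $(1,0,\ldots,0)$ at the indices of that member and zero elsewhere. The peripheral sets are then exactly the members of $\Sigma$, and the solvable sets are unchanged.

Finally, replace $\bA$ by $\bigoplus_{\nu\ge2}(1-1/\nu)\bA$. All rows become pure. The norms $\|\Phi^\bs(I)\|$ are unchanged, and so are the peripheral sets. By Lemma \ref{cones}(i) and (iii), the solvable sets are also unchanged. Now (ii) follows from \eqref{crit}, and (iii) holds because $[k]$ is not solvable.
\end{proof}

Theorems A and B determine all pairs $(\Sigma,\bm)$ for which the local-global principle holds in every polydomain. They do not determine the list for one fixed polydomain with short rows. In the polydisc, Proposition \ref{disc} shows that the linearity hypothesis cannot be dropped, but we have not decided the case of four operators with maximal peripheral sets $\{1,3,4\}$ and $\{2,3,4\}$.

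\end{document}
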